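# Infinitely many exceptional points in the elliptical three-disk scatterer using exact and semiclassical quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-disk scatterer is a standard model of an open chaotic quantum system. For elliptical disks, one exceptional point has been located numerically in a truncated periodic orbit sum, and infinitely many have been conjectured to exist. We prove this conjecture, both for Gutzwiller's sum over all periodic orbits and for the exact Helmholtz equation. In every interval of semiaxis ratios above 0.85, the number of exceptional points with disk separation below $\Delta$ grows faster than $\Delta^3$. Their positions and decay rates obey explicit asymptotic quantization conditions. The proof reduces both spectral problems, with controlled errors, to the same $2\times2$ matrix. We also derive the permutation of the two resonances, the second-order pole of the exact Green's function, and the strength of the non-Lorentzian term in the weighted density of states.

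## Introduction

Gutzwiller's trace formula [1] expresses the spectrum of a chaotic quantum system through its classical periodic orbits. Three hard disks on the corners of an equilateral triangle are a standard test of this theory. Their resonances can be obtained from exact multiple scattering equations [2] and from the cycle expansion [3], and the two approaches have been compared in detail [4].

Resonances are eigenvalues of a non-Hermitian problem. When two real parameters are varied, two resonances can merge together with their states at an exceptional point (EP) [5]. The Green's function then has a pole of second order. Since the resonances of a generic obstacle are simple [6], EPs require tuning.

EPs have been observed in microwave billiards [7] and analysed mathematically for non-Hermitian Fabry–Pérot resonators [8]. Liebermann, Main and Wunner [9] deformed the three disks into ellipses with separation $\delta$ and semiaxes $\epsilon$ and $1$. Using orbits of up to 15 bounces, they found a semiclassical EP near $(\delta,\epsilon)=(5.929,1.075)$, and they expected infinitely many to exist. For the exact wave equation, numerical evidence for EPs has since been given with sound-hard [10] and sound-soft [11] obstacles. We know of no earlier proof that a Dirichlet obstacle has an EP.

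Here we prove that the elliptical three-disk scatterer has infinitely many EPs, and that they are present in the exact spectrum as well as the semiclassical one. We let $\delta$ and the wave number $k$ grow in proportion. Related limits are known for zeta functions: Ikawa treated small balls [12], and finite matrices describe the resonance chains of hyperbolic surfaces with long geodesics [13]. A two-edge quantum graph has also served as a model for the three-disk chains [14]. What we add is a reduction of the exact problem with error bounds, and a winding number argument that turns approximate degeneracies into exact ones.

## Theory

We first set up the semiclassical and the exact problem, both in the fully symmetric class $A_1$ of the group $C_{3\mathrm v}$. We then determine the degeneracies of the matrix to which they will be reduced.

### Periodic orbit theory

The centres of the ellipses form an equilateral triangle of side $\delta$, and the semiaxes of length $\epsilon$ point to its midpoint. At each ellipse we measure angles from that semiaxis, so the neighbours lie in the directions $\pm\gamma$ with $\gamma=\pi/6$. Let $\boldsymbol n(\alpha)=(\cos\alpha,\sin\alpha)$. The support function, the boundary point with normal $\boldsymbol n(\alpha)$, and the radius of curvature there are

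$$h=\sqrt{\epsilon^2\cos^2\alpha+\sin^2\alpha},\qquad \boldsymbol p=(\epsilon^2\cos\alpha,\sin\alpha)/h,\qquad \rho=\epsilon^2/h^3 .$$

We put $x(\alpha)=\boldsymbol p(\alpha)\cdot\boldsymbol n(\gamma)$ and $y(\alpha)=\boldsymbol p(\alpha)\cdot\boldsymbol n(\gamma+\pi/2)$.

At bounce $j$ we mirror the frame, if necessary, so that the particle leaves for the neighbour at $+\gamma$. The symbol $\sigma_j$ is $0$ if it arrived from that same neighbour and $1$ otherwise [3]. With the bounce point $\boldsymbol p(\alpha_j)$ and $\bar\alpha_j=(-1)^{\sigma_j}\alpha_j$, the length $l_j$ of the next flight is given by

$$l_j^2=[\delta-x(\alpha_j)-x(\bar\alpha_{j+1})]^2+[y(\alpha_j)-y(\bar\alpha_{j+1})]^2. \tag{1}$$

The semiclassical resonances are the zeros of the analytically continued Gutzwiller–Voros zeta function [15]

$$Z(k)=\exp\Big[-\sum_{n\ge1}\frac1n\sum_{\sigma\in\{0,1\}^n}\frac{(-1)^n e^{\mathrm ikL_\sigma}}{|\Lambda_\sigma|^{1/2}(1-\Lambda_\sigma^{-1})}\Big], \tag{2}$$

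whose logarithmic derivative is Gutzwiller's orbit sum. Here $L_\sigma=\sum_j l_j$, and $\Lambda_\sigma$ is the expanding eigenvalue of the monodromy matrix. With the angles of incidence $\chi_j$ and the wave front curvatures $B_j>0$, one has [16]

$$|\Lambda_\sigma|=\prod_j(1+l_jB_j),\qquad B_j=\frac{2}{\rho(\alpha_j)\cos\chi_j}+\frac1{l_{j-1}+1/B_{j-1}}. \tag{3}$$

For $\delta\to\infty$, a bounce with symbol $0$ has $(\alpha,\chi)=(\gamma,0)$, and one with symbol $1$ has $(\alpha,\chi)=(0,\gamma)$. With $s=\sqrt{1+3\epsilon^2}$, the corresponding values of $x$, $y$ and $a=\sqrt{\rho\cos\chi/2}$ are

$$x_0=\frac s2,\quad y_0=\frac{\sqrt3(1-\epsilon^2)}{2s},\quad a_0^2=\frac{4\epsilon^2}{s^3};\qquad x_1=\frac{\sqrt3\,\epsilon}2,\quad y_1=-\frac\epsilon2,\quad a_1^2=\frac{\sqrt3}{4\epsilon}.$$

Writing $c=\epsilon/s$, we abbreviate

$$\ell=2(x_0-x_1)=s-\sqrt3\,\epsilon,\qquad b=(y_0-y_1)^2=\ell^2\big(\tfrac{\sqrt3}2+2c\big)^2,$$

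$$R=\frac{a_0}{a_1}=\Big(\frac{16c^3}{\sqrt3}\Big)^{1/2},\qquad \nu=\frac{(R-1)^2}{4R}.$$

We assume $\epsilon\ge0.85$ throughout, which includes a neighbourhood of the circular case. Then $0.47<c<0.58$, $1<R<4/3$ and $0<\nu<1/48$.

The central object is the matrix

$$T=\begin{pmatrix}t_0&qt_0\\ qt_1&t_1\end{pmatrix},\qquad t_\sigma=-\frac{a_\sigma}{\sqrt\delta}\,e^{\mathrm ik(\delta-2x_\sigma)},\qquad q=e^{\mathrm ikb/(2\delta)}. \tag{4}$$

The function $\det(1-T)$ is the large-$\delta$ form of the cycle expansion [3] up to symbol length two.

### Exact multiple scattering theory

The exact resonances are the poles of the continued Green's operator $G(k)=(-\nabla^2-k^2)^{-1}$ outside the three ellipses, with Dirichlet conditions.

Consider one ellipse first. Let $P\varphi$ be the outgoing wave with boundary values $\varphi$ in the Sobolev space $H^{3/2}$. For real $k$ it behaves as $F_\varphi(\alpha)e^{\mathrm ikr}/\sqrt r$ at large distance. Green's formula gives

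$$F_\varphi(\alpha)=\frac{e^{\mathrm i\pi/4}}{\sqrt{8\pi k}}\oint\big[\varphi\,\partial_n-(\partial_nP\varphi)\big]e^{-\mathrm ik\boldsymbol n(\alpha)\cdot\boldsymbol r}\,\mathrm dl, \tag{5}$$

which also defines $F_\varphi$ for complex $k$ and $\alpha$. The scattering amplitude $f(\alpha,\beta)$ for a wave arriving from direction $\beta$ is $F_\varphi(\alpha)$ with $\varphi=-e^{-\mathrm ik\boldsymbol n(\beta)\cdot\boldsymbol r}$.

We use two classical results on smooth strictly convex obstacles. For each ellipse there is an integer $N$ with the following properties.

**(i)** The map $\varphi\mapsto\partial_nP\varphi$ from $H^{3/2}$ to $L^2$ is holomorphic for $\operatorname{Re}k>N$, $|\operatorname{Im}k|<1/N$, and its norm there is at most $|k|^N$. This is a weak form of the nontrapping resolvent estimate [17].

**(ii)** For real $k>N$ and real $|\alpha|,|\beta|\le\pi/4$, with $\chi=(\alpha-\beta)/2$,

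$$\Big|f(\alpha,\beta)+\sqrt{\tfrac12\rho\big(\tfrac{\alpha+\beta}2\big)\cos\chi}\;e^{-2\mathrm ikh(\frac{\alpha+\beta}2)\cos\chi}\Big|\le Nk^{-1/3}. \tag{6}$$

This is Majda's geometrical optics formula [18], with a remainder weaker than his $O(1/k)$. Uniformity in the angles follows by stationary phase from the Kirchhoff approximation as proved by Melrose and Taylor [19].

We call a compact $\epsilon$ interval *uniform* if one $N$ serves for all its points. Every interval of positive length contains a uniform one of positive length. To see this, parametrize the boundaries by $\alpha$. Away from poles, $P$ depends continuously on $(k,\epsilon)$. The bounds (i) and (ii) therefore pass to limits in $\epsilon$, and the limiting bound (i) excludes poles. The sets on which a given $N$ serves are thus closed. They cover the interval, so by Baire's theorem one of them has interior points.

For even $\varphi$, let $U\varphi$ be the sum of the three rotated copies of $P\varphi$. By Green's formula, every outgoing $A_1$ wave has this form. The map $U$ is also injective. If $U\varphi=0$, then $P\varphi$ equals minus the other two copies and so extends through its own ellipse, and an everywhere regular outgoing wave vanishes by Green's formula.

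Write the boundary value of $U\varphi$ as $(1-\mathcal M)\varphi$. The resonance states correspond to the kernel of $1-\mathcal M$, and the boundary value problem for three ellipses is solved by $\mathcal P=U(1-\mathcal M)^{-1}$. With the free Green's operator $G_0$ and a compactly supported symmetric extension $\tilde\varphi$ of $\varphi$,

$$Gu=G_0u-\mathcal P\big(G_0u|_{\text{boundary}}\big),\qquad \mathcal P\varphi=\tilde\varphi+G(\nabla^2+k^2)\tilde\varphi .$$

In the strip of (i), the operators $G$, $\mathcal P$ and $(1-\mathcal M)^{-1}$ therefore have the same poles with the same orders.

### Exceptional points

We call $(\delta,\epsilon,k)$ an *exact EP* if $G$ has a second-order pole at $k$ and there is only one independent resonance state. We call it a *semiclassical EP* if $Z$ has a double zero at $k$.

To leading order, a shift of $k$ by $\zeta/\delta$ multiplies $T$ by $e^{\mathrm i\zeta}$. The function $\det(1-e^{\mathrm i\zeta}T)$ has a double zero at $\zeta=0$ precisely when $\operatorname{tr}T=2$ and $\det T=1$. With $z=t_1/t_0$, the discriminant is

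$$(\operatorname{tr}T)^2-4\det T=t_0t_1\big[(1-z)^2/z+4q^2\big]. \tag{7}$$

For $\operatorname{Im}k\to0$ the moduli are $|z|=1/R$ and $|q|=1$, so we put $z=e^{\mathrm i\Theta}/R$ and $q^2=e^{\mathrm i\Phi}$. The bracket can vanish only if $|1-z|^2=4|z|$, that is, $\cos\Theta=2\nu-1$. Using $R+1/R=2+4\nu$ and $R-1/R=4\sqrt{\nu(1+\nu)}$, its zeros are found to be

$$\Theta=\pi\mp2\arcsin\sqrt\nu \pmod{2\pi},\qquad \Phi=2\pi j\pm2\arcsin\nu,\quad j\in\mathbb Z. \tag{8}$$

A *family* is a choice of $j$ and of the sign with $\Phi>0$. For a given family, let $z_*=e^{\mathrm i\Theta}/R$ and $\omega=(1-z_*)/(1+z_*)$. Since $\sin\Theta\ne0$, the number $\omega$ is not real. The remaining condition $\operatorname{tr}T=2$ becomes

$$t_0=1+\omega,\qquad t_1=1-\omega,\qquad\text{where}\quad |1+\omega|^2=\frac{2a_0^2}{(a_0-a_1)^2}. \tag{9}$$

We define two further functions of $\epsilon$,

$$\Psi=\pi-\arg(1+z_*),\qquad \Gamma=\frac{b}{\ell^2\Phi}=\frac{(\sqrt3/2+2c)^2}{\Phi}.$$

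The derivative $\Gamma'$ never vanishes. Indeed, $\mathrm dc/\mathrm d\epsilon>0$, and the logarithmic $c$ derivative of $(\sqrt3/2+2c)^2$ lies between $1.9$ and $2.3$. Moreover, $\partial_c\nu=3(R-1/R)/(8c)<0.47$. This gives $|\partial_c\ln\Phi|<1/6$ for $j\ge1$. For $j=0$ we have $\partial_c\ln\Phi\ge\partial_c\ln\nu=\frac3{2c}\frac{R+1}{R-1}>18$.

## Results

Let $I$ be a uniform interval, let $I'$ be a compact interval of positive length in its interior, and fix $0<\kappa<1/3$. For the semiclassical statements, $I$ may be any compact interval in $[0.85,\infty)$.

**Theorem.** *Fix a family. For every sufficiently large integer $m$ and every integer $n$ with $n/(2\pi m^2)\in\Gamma(I')$, there are an exact EP and a semiclassical EP, each with $\epsilon\in I$ and*

$$\begin{aligned}
(b/\delta)\operatorname{Re}k&=\Phi+O(m^{-\kappa}),\\
\ell\operatorname{Re}k&=2\pi m+\Theta+O(m^{-\kappa}),\\
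(\delta-s)\operatorname{Re}k&=2\pi n+\Psi+O(m^{-\kappa}),\\
-2\delta\operatorname{Im}k&=\ln\frac{2\delta}{(a_0-a_1)^2}+O(m^{-\kappa}).
\end{aligned} \tag{10}$$

*Each is enclosed by a loop in the $(\delta,\epsilon)$ plane along which the two resonances are permuted.*

*Furthermore, take any interval of positive length in $[0.85,\infty)$, and let $\mathcal N(\Delta)$ count the exact, or the semiclassical, EPs $(\delta,\epsilon,k)$ with $\epsilon$ in that interval and $\delta\le\Delta$. Then $\mathcal N(\Delta)/\Delta^3\to\infty$ as $\Delta\to\infty$.*

### Calculation of resonances

For an arbitrary fixed $C_0>1$ we consider the window

$$\epsilon\in I,\qquad C_0^{-1}\le\operatorname{Re}k/\delta\le C_0,\qquad -\tfrac12\ln\delta-C_0\le\delta\operatorname{Im}k\le C_0, \tag{11}$$

in which $T$ is bounded. Below, $\delta$ is large, and all constants $C$ and error terms are uniform in the window. We construct two $2\times2$ matrices

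$$T^{\rm scl}=T+O(\delta^{-1}),\qquad T^{\rm qm}=T+O(\delta^{-\kappa'})\quad\text{for every }\kappa'<1/3, \tag{12}$$

which are holomorphic in $k$ and continuous in $(k,\delta,\epsilon)$. The first gives $Z=\det(1-T^{\rm scl})$ up to a nonvanishing holomorphic factor. For the second, $(1-T^{\rm qm})^{-1}$ has the same poles and pole orders as $G$, and $\dim\ker(1-T^{\rm qm})$ is the number of independent resonance states.

**Semiclassical resonances.** By the law of reflection, $\alpha_j$ is the angle that bisects the directions to the bounce points $j\pm1$. This bisector lies within $O(1/\delta)$ of $\gamma$ or $0$, according to $\sigma_j$. Its derivatives with respect to $\alpha_{j-1},\alpha_j,\alpha_{j+1}$ are $O(1/\delta)$. The reflection law is therefore a contraction in the supremum norm, and each doubly infinite code has exactly one trajectory.

The recursion (3) is a contraction with constant $O(\delta^{-2})$ and gives $B_j=a_{\sigma_j}^{-2}+O(1/\delta)$. By induction on $d$, if two codes agree within distance $d$ of site $j$, their values of $\alpha_j$ and $B_j$ differ by at most $(C/\delta)^{d+1}$.

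On a periodic orbit we may replace $l_j$ by $\tilde l_j=l_j+x(\bar\alpha_{j+1})-x(\bar\alpha_j)$ without changing the total length. Equation (1) gives

$$\tilde l_j=\delta-[x(\alpha_j)+x(\bar\alpha_j)]+\frac{[y(\alpha_j)-y(\bar\alpha_{j+1})]^2}{2\delta}+O(\delta^{-2}),$$

and the expansion may be differentiated in the angles. For both symbols, the first bracket is stationary at the limiting angle. Hence $k\tilde l_j$ has bounded derivatives within $O(1/\delta)$ of the limiting angles, and

$$-e^{\mathrm ik\tilde l_j}(1+l_jB_j)^{-1/2}=T_{\sigma_j\sigma_{j+1}}(1+\psi_j),\qquad \psi_j=O(1/\delta).$$

Changing symbols outside $[j-d,j+d+1]$ changes $\psi_j$ by at most $(C/\delta)^{d+1}$. We set those symbols to $0$ for $d=1,2,\dots$ and take successive differences. This yields

$$1+\psi_j=\sum_{d\ge0}\psi_{j,d},\qquad \psi_{j,0}=1,\qquad |\psi_{j,d}|\le(C/\delta)^d, \tag{13}$$

where $\psi_{j,d}$ depends only on the symbols in $[j-d,j+d+1]$.

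Since $|\Lambda_\sigma|\ge(\delta/C)^n$, dropping the factor $1-\Lambda_\sigma^{-1}$ in eq. (2) changes the exponent by a holomorphic function of size $O(1/\delta)$. We then insert eq. (13) and multiply out, choosing one $d_j$ for each flight. Call a site *free* if it is interior to none of the periodically repeated intervals $[j-d_j,j+d_j+1]$. Each such interval has $2d_j$ interior sites. We use the bound

$$\sum_{d_1+\dots+d_n\ge D}(C/\delta)^{d_1+\dots+d_n}\le2^n(2C/\delta)^D. \tag{14}$$

Terms of period $n$ without a free site have $\sum d_j\ge\lceil n/2\rceil$. By eq. (14) they add up to at most $C^n\delta^{-\lceil n/2\rceil}$, so they contribute another holomorphic $O(1/\delta)$ to the exponent.

All other terms factorize at their free sites. Let $Q_n$ be the total weight of a block of $n$ flights between consecutive free sites, regarded as a matrix in the two end symbols. Then $Q_1=T$. For $n\ge2$ the $n-1$ inner sites must be covered, so $\|Q_n\|\le C^n\delta^{-\lfloor n/2\rfloor}$. Thus $T^{\rm scl}=\sum_nQ_n$ converges uniformly and satisfies eq. (12).

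The terms of period $n$ with $p$ free sites add up to

$$\sum_{n_1+\dots+n_p=n}n_1\operatorname{tr}(Q_{n_1}\cdots Q_{n_p})=\frac np\sum_{n_1+\dots+n_p=n}\operatorname{tr}(Q_{n_1}\cdots Q_{n_p}),$$

where $n_1$ counts the positions of the first flight within its block. For real $k$ all sums converge absolutely, because $T=O(\delta^{-1/2})$. Dividing by $n$ and summing gives $\sum_p\operatorname{tr}(T^{\rm scl})^p/p$. Therefore

$$Z=e^{O(1/\delta)}\det(1-T^{\rm scl}), \tag{15}$$

and this formula continues $Z$ to the whole window.

**Exact resonances.** We expand the waves between the ellipses into plane waves with complex directions, as in Twersky's multiple scattering theory [20]. Sommerfeld's integral for the free Green's function is

$$\frac{\mathrm i}4H_0^{(1)}(k|\boldsymbol r|)=\frac{\mathrm i}{4\pi}\int e^{\mathrm ik\boldsymbol n(\alpha_0+\theta)\cdot\boldsymbol r}\,\mathrm d\theta .$$

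For $\boldsymbol r=\delta\,\boldsymbol n(\alpha_0)+O(1)$ it may be taken along the path

$$\theta(v)=2\arcsin\frac v{\sqrt{2\mathrm ik\delta}},\quad v\in\mathbb R,\qquad\text{on which}\quad \mathrm ik\delta\cos\theta=\mathrm ik\delta-v^2 .$$

Together with Green's formula and eq. (5), this represents $P\varphi$ at a neighbouring ellipse as

$$P\varphi=\sqrt{\frac{\mathrm ik}{2\pi}}\int F_\varphi(\alpha_0+\theta)\,e^{\mathrm ik\boldsymbol n(\alpha_0+\theta)\cdot\boldsymbol r}\,\mathrm d\theta,\qquad \alpha_0=\pm\gamma .$$

A plane wave leaving the neighbour at $+\gamma$ under its local angle $-\gamma-\theta$ arrives from the direction $\gamma-\theta$. Its amplitude is $F_\varphi(\gamma+\theta)$, since $F_\varphi$ is even. The other neighbour contributes the mirror image. Hence $\mathcal M=\mathcal A\mathcal B$ with

$$(\mathcal B\varphi)(v)=e^{-v^2/2}F_\varphi(\gamma+\theta(v)),$$

$$(\mathcal Au)(\boldsymbol r)=-\frac{e^{\mathrm ik\delta}}{\sqrt{\pi\delta}}\int\sum_{\sigma=0,1}e^{-\mathrm ik\boldsymbol n(\beta_\sigma(\theta))\cdot\boldsymbol r}\,e^{-v^2/2}J(v)u(v)\,\mathrm dv .$$

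Here $\beta_\sigma(\theta)=(-1)^\sigma(\gamma-\theta)$, and $J=[1-v^2/(2\mathrm ik\delta)]^{-1/2}$ is bounded.

On the path, $|k|\,(|\sin\theta|+|1-\cos\theta|)\le C(|v|+v^2/\delta)$. The Gaussians therefore dominate the growth of the plane waves on the ellipse. By (i), $\mathcal A$ and $\mathcal B$ are bounded operators between $L^2(\mathbb R)$ and $H^{3/2}$, holomorphic in $k$.

For any such pair, $1-\mathcal{AB}$ and $1-\mathcal{BA}$ have kernels of equal dimension. Their inverses have poles of equal order, by $(1-\mathcal{AB})^{-1}=1+\mathcal A(1-\mathcal{BA})^{-1}\mathcal B$ and the same identity with the factors exchanged. We may thus study $K=\mathcal{BA}$. With $\theta'=\theta(v')$, its kernel is

$$K(v,v')=\frac{e^{\mathrm ik\delta}}{\sqrt{\pi\delta}}\,e^{-(v^2+v'^2)/2}J(v')\sum_\sigma f\big(\gamma+\theta,\beta_\sigma(\theta')\big). \tag{16}$$

By (i) and eq. (5), $|K|\le\delta^Ce^{-(v^2+v'^2)/4}$. For large $C_1$, the region $\max(|v|,|v'|)>C_1\sqrt{\ln\delta}$ therefore contributes only $O(1/\delta)$ to the Hilbert–Schmidt norm.

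In the remaining region we need eq. (6) at complex arguments. Consider

$$E_\sigma=f\big(\gamma+\theta,\beta_\sigma(\theta')\big)+a_\sigma e^{-\mathrm ik[2x_\sigma+y_\sigma(\theta-\theta')]}$$

as a function of three independent variables in the polydisc $|k-\xi|<1/(2N)$, $|\theta|,|\theta'|<(\ln\delta)/\delta$. Here $\xi$ is the real part of the wave number of interest. By (i), $|E_\sigma|\le\delta^C$ in the polydisc. The square bracket is the first-order Taylor polynomial of the phase $2h\cos\chi$ in eq. (6). At real points, (ii) therefore gives $E_\sigma=O(\delta^{-1/3})$.

Rescale to the unit polydisc, and let $\boldsymbol u$ be a point near its centre. We apply the two-constants theorem to $\zeta\mapsto E_\sigma\big(\operatorname{Re}\boldsymbol u+\zeta\operatorname{Im}\boldsymbol u/(2|\boldsymbol u|)\big)$ on the upper half of the unit disc. Seen from $\zeta=2\mathrm i|\boldsymbol u|$, the semicircle has harmonic measure $O(|\boldsymbol u|)$. Hence

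$$|E_\sigma(\boldsymbol u)|\le C\delta^{-1/3+C|\boldsymbol u|}.$$

The points we need have $|\boldsymbol u|=O(1/\sqrt{\ln\delta})$, so $E_\sigma=O(\delta^{-\kappa'})$ there.

In the same region, $J=1+O(v^2/\delta^2)$ and $k\theta=\mu v+O(|v|^3/\delta^2)$, where $\mu=\sqrt{2k/(\mathrm i\delta)}$ is bounded. Equation (16) becomes

$$K(v,v')=\sum_\sigma t_\sigma e_\sigma(v)e_\sigma(-v')+W(v,v'),\qquad e_\sigma(v)=\pi^{-1/4}e^{-v^2/2-\mathrm i\mu y_\sigma v},$$

with $\|W\|=O(\delta^{-\kappa'})$ in Hilbert–Schmidt norm. We factor the invertible operator $1-W$ out of $1-K$ and exchange the two factors of the remaining rank-two operator. This gives $1-T^{\rm qm}$ with

$$T^{\rm qm}_{\sigma\tau}=t_\sigma\int e_\sigma(-v)\,\big[(1-W)^{-1}e_\tau\big](v)\,\mathrm dv .$$

Since $\int e_\sigma(-v)e_\tau(v)\,\mathrm dv=e^{\mathrm ik(y_\sigma-y_\tau)^2/(2\delta)}$, eq. (12) follows. Continuity in the parameters follows from eq. (16) by dominated convergence.

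### Localization of exceptional points

Let $\mathcal D$ denote either $\det(1-T^{\rm qm})$ or $\det(1-T^{\rm scl})$, and choose $\kappa<\kappa'<1/3$. For given $m$ and $n$, we attach to each parameter pair a reference wave number

$$k_{\rm r}=\xi-\frac{\mathrm i}{2\delta}\ln\frac{2\delta}{(a_0-a_1)^2},\qquad \xi=\frac{2\pi n+\Psi}{\delta-s},$$

and two phase mismatches

$$Y_1=\xi b/\delta-\Phi,\qquad Y_2=\xi\ell-2\pi m-\Theta .$$

We first show that the disc $|Y|\le m^{-\kappa}$ parametrizes a patch of the $(\delta,\epsilon)$ plane. Put $\vartheta=2\pi m+\Theta+Y_2$. The definitions are equivalent to $\xi=\vartheta/\ell$, $\delta=s+(2\pi n+\Psi)/\xi$ and

$$\frac b{\ell^2(\Phi+Y_1)}=\frac{2\pi n+\Psi}{\vartheta^2}+\frac s{\ell\vartheta}.$$

As functions of $\epsilon$ in the $C^1$ norm, the left side is $\Gamma+O(m^{-\kappa})$ and the right side is $n/(2\pi m^2)+O(1/m)$. Because $\Gamma'\ne0$, there is exactly one solution $\epsilon\in I$ for large $m$. It is continuous in $Y$, and

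$$\Gamma(\epsilon)=\frac n{2\pi m^2}+O(m^{-\kappa}),\qquad \delta=2\pi m\,\ell\,\Gamma\,[1+O(m^{-\kappa})]. \tag{17}$$

The map $Y\mapsto(\delta,\epsilon)$ is injective, since $(\delta,\epsilon)$ determines $Y$.

For a suitable $C_0$, the points $k=k_{\rm r}+\zeta/\delta$ with $|\zeta|\le2$ lie in the window (11). At $k_{\rm r}$, eqs. (4) and (9) give

$$t_0=1+\omega,\qquad t_1/t_0=z_*e^{\mathrm iY_2},\qquad q^2=e^{\mathrm i(\Phi+Y_1)},$$

each up to $O(m^{-1}\ln m)$. The trace and determinant of $T(k_{\rm r})$ are therefore $A=2+O(m^{-\kappa})$ and $B=1+O(m^{-\kappa})$. By eq. (12),

$$\mathcal D=1-Ae^{\mathrm i\zeta}+Be^{2\mathrm i\zeta}+O(m^{-\kappa'})=(1-e^{\mathrm i\zeta})^2+O(m^{-\kappa}). \tag{18}$$

Rouché's theorem shows that $\mathcal D$ has exactly two zeros $\zeta_\pm$ in $|\zeta|<1$, counted with multiplicity. Put $w_\pm=e^{-\mathrm i\zeta_\pm}$. The sums

$$w_+^p+w_-^p=\frac1{2\pi\mathrm i}\oint_{|\zeta|=1}e^{-\mathrm ip\zeta}\,\frac{\partial_\zeta\mathcal D}{\mathcal D}\,\mathrm d\zeta,\qquad p=1,2,$$

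are continuous in $Y$. By eq. (18) they equal $A$ and $A^2-2B$, up to $O(m^{-\kappa'})$. So $(w_+-w_-)^2$ is continuous and equals $A^2-4B+O(m^{-\kappa'})$. Expanding eq. (7) about its zero, we obtain

$$(w_+-w_-)^2=-4\mathrm i\omega\,(\omega Y_1+Y_2)+O(m^{-2\kappa}+m^{-\kappa'}), \tag{19}$$

where $\omega$ is evaluated at $Y=0$.

As $\omega$ is not real, the first term is an invertible real-linear map from $\mathbb R^2$ to $\mathbb C$, with an inverse that is bounded uniformly on $I$. On the circle $|Y|=m^{-\kappa}$ it dominates the error. Thus $(w_+-w_-)^2$ winds once around the origin along this circle. The difference $w_+-w_-$ changes sign after one circuit, so the two resonances are permuted.

A continuous function with nonzero winding number on the boundary of a disc vanishes inside it. At such a point $\zeta_+=\zeta_-$, so $\mathcal D$ has a zero of order exactly two. There $w_\pm=A/2+O(m^{-\kappa'})$, which gives $\zeta_\pm=O(m^{-\kappa})$ and proves eq. (10).

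In the semiclassical case this is an EP by eq. (15). In the exact case, an off-diagonal element of $T^{\rm qm}$ is close to $q(1+\omega)\ne0$. So $1-T^{\rm qm}$ has rank one at the double zero. Its kernel is one-dimensional, and by Cramer's rule its inverse has a second-order pole. The point is therefore an exact EP.

It remains to count. By eq. (10), different pairs $(m,n)$ give different EPs. For a given $m$, an interval $\mathrm d\epsilon$ corresponds to $2\pi m^2|\Gamma'|\,\mathrm d\epsilon$ values of $n$. By eq. (17), the condition $\delta\le\Delta$ admits all large $m$ up to $[1+o(1)]\Delta/(2\pi\ell\Gamma)$. Summation over $m$ yields, for a single family,

$$\liminf_{\Delta\to\infty}\frac{\mathcal N(\Delta)}{\Delta^3}\ge\frac1{12\pi^2}\int_{I'}\frac{|\Gamma'|}{(\ell\,\Gamma)^3}\,\mathrm d\epsilon . \tag{20}$$

Here $I$ is chosen as a uniform subinterval of the interval in which EPs are counted. For $j\to\infty$ we have $2\pi j\,\Gamma\to b/\ell^2$ in $C^1$, so the right side grows like $j^2$. Since $j$ is arbitrary, $\mathcal N(\Delta)/\Delta^3\to\infty$. This completes the proof of the theorem.

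The conditions (10) are also necessary within the window (11). At a multiple zero of $\mathcal D$, eq. (12) and Cauchy's estimate on a disc of radius $1/\delta$ show that $1-\operatorname{tr}T+\det T$ and $\operatorname{tr}T-2\det T$ are $O(\delta^{-\kappa})$. Hence $\operatorname{tr}T=2$ and $\det T=1$ to this accuracy, and the bracket in eq. (7) is $O(\delta^{-\kappa})$. Since $2\nu-1$ stays away from $\pm1$ on $I$, eqs. (8) and (9) hold with the same error. Every degenerate resonance in the window therefore satisfies eq. (10) for some family and some $m,n$.

### Analysis of resonance amplitudes

A second-order pole in a weighted response function produces a non-Lorentzian line shape [21]. In ref. [9] this was seen numerically for the squared distance $\boldsymbol r^2$ from the midpoint of the triangle. For the semiclassical EPs constructed above, the coefficient of that pole can be calculated.

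For an observable $D$, multiply each orbit term in eq. (2) by $\exp(\mathrm i\lambda\oint D\,\mathrm dl)$. The weighted semiclassical response function [22] is $g_D=\partial_\lambda\ln Z|_{\lambda=0}$. A constant observable gives a multiple of $\partial_k\ln Z$, which has only simple poles. It therefore suffices to treat $D=\boldsymbol r^2/\delta^2-1/6$ and to multiply the result by $\delta^2$.

In coordinates along and across a line of centres,

$$\boldsymbol r^2=(x-\delta/2)^2+\big(y+\delta/(2\sqrt3)\big)^2 .$$

The integral of $D$ over a flight from symbol $\sigma$ to symbol $\tau$ is then $(u_\sigma+u_\tau)/2+O(1/\delta)$, where $u_\sigma=y_\sigma/\sqrt3-x_\sigma/3$. It has bounded derivatives in the bounce angles. The proof of eq. (15) thus applies for complex $|\lambda|\le1$, with $t_\sigma$ replaced by $t_\sigma e^{\mathrm i\lambda u_\sigma}$.

At the EP, eqs. (9) and (18) together with Cauchy's estimate give $\partial_\lambda\mathcal D=-\mathrm i\omega(u_0-u_1)$ and $\delta^{-2}\partial_k^2\mathcal D=-2$, both up to $O(m^{-\kappa})$. The coefficient of $(k-k_{\rm EP})^{-2}$ in $g_{\boldsymbol r^2}$ is therefore

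$$d_2=\frac{2\delta^2\,\partial_\lambda\mathcal D}{\partial_k^2\mathcal D}=\mathrm i\omega\ell\Big(\frac13+\frac{2c}{\sqrt3}\Big)+O(m^{-\kappa}). \tag{21}$$

It is nonzero for large $m$, so each of these EPs has a non-Lorentzian contribution to its line shape.

**Table 1.** Leading-order properties of the EP with quantum numbers $m,n$ in a given family.

| Quantity | Value |
|---|---|
| semiaxis | $\Gamma(\epsilon)=n/(2\pi m^2)$ |
| separation | $\delta=2\pi m\,\ell\,\Gamma$ |
| real part of the resonance | $\operatorname{Re}k=2\pi m/\ell$ |
| imaginary part of the resonance | $\operatorname{Im}k=-\frac1{2\delta}\ln\frac{2\delta}{(a_0-a_1)^2}$ |
| semiclassical second-order amplitude for $\boldsymbol r^2$ | $d_2=\mathrm i\omega\ell\,(1/3+2c/\sqrt3)$ |

## Conclusion

We have proved that the elliptical three-disk scatterer has infinitely many exceptional points, as conjectured in ref. [9]. The result holds for the untruncated periodic orbit sum and for the exact Dirichlet problem. The semiaxes at which EPs occur are dense in $[0.85,\infty)$, and the number of EPs grows faster than the cube of the separation. Their properties are collected in table 1. The EPs arise because the two fundamental orbits are displaced sideways from each other. Switching between them costs the phase factor $q$, and $T$ has a second nonzero eigenvalue only when $q^2\ne1$.

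The theorem is asymptotic and gives no numerical threshold for $\delta$, so it does not certify the particular point computed in ref. [9]. It provides at least one EP for each pair $(m,n)$, without asserting uniqueness. Whether infinitely many EPs lie in a bounded part of the parameter plane remains open. The conditions (10) may serve as starting values for numerical searches and for microwave experiments.
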